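\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] {#1} \end{enumerate}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\mf}{\mathfrak}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ophi}{\overline{\phi}}
\newcommand{\opi}{\overline{\pi}}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\def\Irr{{\rm Irr}}
\def\Gal{{\rm Gal}}
\def\GL{{\rm GL}}
\def\PGL{{\rm PGL}}
\def\SL{{\rm SL}}
\def\rec{{\rm rec}}
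\def\der{{\rm der}}

\begin{document}

\title[Sharp depth bounds for inner forms of $\SL_n$]{Sharp depth bounds in the
local Langlands correspondence for inner forms of $\SL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-archimedean local field of residual characteristic $p$, and let
$\pi$ be an irreducible representation of an inner form of $\SL_n(F)$, with Langlands
parameter $\phi$. Without any tameness hypothesis, we prove that the depths satisfy
$0 \leq d(\pi) - d(\phi) \leq \min \{ d(\phi)/p ,\, v_F(p)/(p-1) \}$. We refine this
to a bound that is attained at every depth where preservation can fail, and
we decide for which $\pi$ the two depths agree. The proof rests on an optimal
quantitative form of Tate's lifting theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $F$ is a non-archimedean local field with normalized valuation $v_F$,
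whose residue field $k_F$ has characteristic $p$ and $q$ elements. An irreducible
smooth representation $\pi$ of a reductive group over $F$ has a Moy--Prasad depth
$d(\pi)$. Its Langlands parameter $\phi$ has a depth $d(\phi)$ as well: the last index
at which $\phi$ is nontrivial on the upper ramification filtration, or zero if $\phi$
is tamely ramified. One would like to know when these two numbers agree, and how far
apart they can be.

Aubert, Baum, Plymen and Solleveld \cite{ABPS} showed that they always agree for inner
forms of $\GL_n(F)$. For inner forms of $\SL_n(F)$ they obtained $d(\phi) \leq d(\pi)$,
with equality when $\phi$ is essentially tame, that is, when $\phi$ sends wild inertia
into a maximal torus. They also recorded an example of Reeder for $\SL_2(\Q_2)$, with
$d(\phi) = 1/3$ and $d(\pi) = 1/2$. The group $\SL_2$ and its inner form were studied
further in \cite{AMPS}. Depth is now known to be preserved for quasi-split classical
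groups when $p$ is large \cite{Oi}, and not to be preserved under wild Weil
restriction \cite{AuPl}.

For $\SL_n$ the problem amounts to comparing the ramification of a projective
representation of the Weil group with that of its least ramified lift. For primitive
representations this goes back to Buhler \cite{Buh} and Henniart \cite{Hen}.
For Carayol representations (irreducible, with Swan conductor prime to the dimension)
there are exact answers: see Bushnell and Henniart \cite{BHCar} for $p$-power
dimension, and Jana and Mondal \cite{JaMo} for $p$-adic fields with $p$ odd. For
arbitrary parameters, the best estimate known to us comes from the conductor
inequalities of \cite{BHexp}; see also \cite{Kil}. Theorem AS of \cite{BHexp} implies
$d(\pi) \leq 2 d(\phi)$, and the calculation in \cite[\S 2.3]{BHexp} gives
$d(\pi) - d(\phi) \leq d(\phi)/(b-1)$ when $d(\pi)$ has denominator $b > 1$.

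Here we find the optimal bound, for all parameters and all $F$. Put
\[
e = e_F = v_F(p), \qquad e^* = e_F^* = \frac{p\, e_F}{p-1},
\]
both being $\infty$ if $F$ has characteristic $p$. Let $\pi$ be an irreducible
representation of an inner form of $\SL_n(F)$, with $d(\pi) \neq d(\phi)$. We show
in Theorem \ref{thm:main} that the denominator of $d(\pi)$ is a power $p^k > 1$
dividing $n$, and that
\begin{equation}\label{eq:main}
0 < d(\pi) - d(\phi) \leq p^{-k} \min \{ d(\phi), e^* \} .
\end{equation}
In particular, every $\pi$ satisfies
\begin{equation}\label{eq:uniform}
d(\phi) \leq d(\pi) \leq d(\phi) + \min \Big\{ \frac{d(\phi)}{p}, \frac{e}{p-1} \Big\} .
\end{equation}
Thus over a $p$-adic field the correspondence preserves depth up to an additive
constant, independent of $n$ and $\pi$. For $F = \Q_p$ this constant is $1/(p-1)$.

Equality in \eqref{eq:main} occurs for every $F$, every inner form and every value of
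$d(\pi)$ with such a denominator. When $n$ is allowed to vary, there is no further
restriction on the pair of rational numbers $(d(\phi), d(\pi))$
(Theorem \ref{thm:sharp}). As a complement, we give a necessary and sufficient
condition for $d(\pi) = d(\phi)$ in terms of simple strata (Theorem \ref{thm:crit}).
It follows fairly directly from the conductor formula of \cite{BHK} and Dotto's
theorem on endo-classes \cite{Dot}, and it is in the spirit of the conjectures of
Chen, DeBacker and Tsai \cite{CDT}.

The proof of \eqref{eq:main} runs as follows.
\begin{itemize}
\item By \cite{ABPS}, $d(\pi)$ is the least depth of a lift of $\phi$ to $\GL_n(\C)$.
Beyond the index $d(\phi)$, the ramification groups act in such a lift by a
Galois-invariant character $\chi$.
\item We build a tower of cyclic extensions of degree $p$ whose ramification breaks
are as large as $d(\phi)$ permits. High in the tower, the factor 2 from \cite{BHexp}
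costs arbitrarily little in the numbering of $F$. Up to that error, $\chi$ extends to
a character of the absolute Galois group of a field in the tower.
\item We factor this extension into characters coming from the separate floors. Each
factor induces a Carayol representation, so we can tell exactly on which ramification
groups it is invariant.
\item We show that the failures of invariance of different factors cannot cancel.
\end{itemize}
The argument applies to lifts through any central torus (Corollary \ref{cor:lift}).

Some of the ingredients have precedents. Auxiliary extensions of large degree with a
single break are a tool in Abrashkin's work on the ramification filtration \cite{Abr}.
The conductor calculation in the third step is the one used in \cite[\S 3]{BHCar}.
Our way of excluding cancellation in a Kummer tower is modelled on Le Borgne's
determination of the optimal constant in the Ax--Sen--Tate theorem \cite{LeB}, which
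is also $v_F(p)/(p-1)$.

\section{Invariant characters of ramification groups}

\subsection{Ramification groups and conductors} \

Fix a separable closure $F_s$ of $F$. For a finite extension $K$ of $F$ in $F_s$ we
write $\Gamma_K = \Gal(F_s/K)$, and $\bW_K \supset \bI_K \supset \bP_K$ for the Weil,
inertia and wild inertia groups. We abbreviate $\Gamma = \Gamma_F$. Let $\Gamma_K^y$
be the ramification groups in the upper numbering, and let $\Gamma_K^{y+}$ be the
closure of $\bigcup_{z>y} \Gamma_K^z$. Representations of all these groups are
smooth, complex and finite dimensional.

The depth $d(\rho)$ of a representation of $\Gamma_K$ or $\bW_K$ is the least
$y \geq 0$ such that $\rho$ is trivial on $\Gamma_K^{y+}$. If it is positive, then
$\rho$ is nontrivial on $\Gamma_K^{d(\rho)}$. Similarly, the depth of a representation
of $\Gamma^{x+}$ is the least $y \geq x$ such that it is trivial on $\Gamma^{y+}$.
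We use the following standard facts, for which see \cite[Chapters IV, VI, XV]{Ser}.
\begin{itemize}
\item We have $\Gamma_K \cap \Gamma^y = \Gamma_K^{\psi_{K/F}(y)}$, where $\psi_{K/F}$
is the Herbrand function. If $K/F$ is tame with ramification index $t$, then
$\Gamma^y = \Gamma_K^{ty}$ for $y > 0$. Also $[\bP_F, \Gamma^y] \subset \Gamma^{y+}$.
\item The Swan conductor $\Sw(\rho)$ is an integer, additive in $\rho$. It equals
$d(\rho) \dim \rho$ if $\rho$ is irreducible.
\item Let $K'/K$ be cyclic and totally ramified of degree $p$, with ramification break
$j \in \Z_{>0}$. Then $\psi_{K'/K}(y) = py - (p-1)j$ for $y \geq j$, and
\begin{equation}\label{eq:ind}
\Sw \big( \Ind_{\Gamma_{K'}}^{\Gamma_K} \tau \big) = \Sw(\tau) + (p-1) j \dim \tau .
\end{equation}
\item The reciprocity map of $K$ sends $\Gamma_K^y$ onto $U_K^{\lceil y \rceil}$.
Hence, for $w \in \Z_{>0}$, the characters of $\Gamma_K$ of depth at most $w$ have
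exactly $|k_K|$ different restrictions to $\Gamma_K^w$.
\end{itemize}

We also need two deeper results. Both come from the conductor formula of Bushnell,
Henniart and Kutzko \cite[Theorem 6.5]{BHK}.

\begin{thm}\label{thm:cond}
Let $\rho$ be an irreducible representation of $\Gamma_K$, of dimension $h$.
\enuma{
\item If $d(\rho) \leq d(\rho \otimes \eta)$ for all characters $\eta$ of $\Gamma_K$,
then $\Sw(\rho \otimes \rho^\vee) \geq \frac12 h^2 d(\rho)$.
\item If $\Sw(\rho)$ is prime to $h$, then
$\Sw(\rho \otimes \rho^\vee) = (h-1) \Sw(\rho)$.
}
\end{thm}

Part (a) is a case of \cite[Theorem AS]{BHexp}. For (b) see \cite[\S 2.3]{BHexp} or
\cite[Theorem 7.3]{Kil}. It does not matter whether one works with $\Gamma_K$ or with
$\bW_K$, since every character of $\bW_K$ has an unramified twist of finite order.

\subsection{First properties of invariant characters} \

For $r \in \R_{>0}$, let $X_r$ be the group of those characters of
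$\Gamma^r / \Gamma^{r+}$ that are invariant under conjugation by $\Gamma$.

\begin{lem}\label{lem:graded} \
\enuma{
\item $X_r$ has at most $q$ elements.
\item If $r \in \Z$, every element of $X_r$ extends to a character of $\Gamma$.
\item If $X_r$ is nontrivial, then $r \in \Z[1/p]$.
}
\end{lem}
\begin{proof}
Take finitely many nontrivial elements $\chi_i \in X_r$. Choose an open normal
subgroup $N$ of $\Gamma$ such that all the $\chi_i$ are trivial on $N \cap \Gamma^r$,
and define a finite Galois extension $E/F$ by $\Gamma_E = N \Gamma^r$. Each $\chi_i$
extends uniquely to a character of $\Gamma_E / N$, and the extension is
$\Gamma$-invariant. We have $\Gamma^r = \Gamma_E^w$ with $w = \psi_{E/F}(r)$, and the
extensions have depth $w$. So $w \in \Z_{>0}$, and class field theory identifies the
$\chi_i$ with $\Gal(E/F)$-invariant characters of
\[
U_E^w / U_E^{w+1} \cong \mf p_E^w / \mf p_E^{w+1} .
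\]
The character group of $\mf p_E^w / \mf p_E^{w+1}$ is a line over $k_E$ with a
semilinear action of $\Gal(E/F)$. The ratio of two nonzero invariant vectors lies in
$k_F$, which proves (a). For $r \in \Z$ the characters of $\Gamma$ already provide $q$
elements of $X_r$, so (b) follows.

For (c), write the ramification index of $E/F$ as $t p^c$ with $p \nmid t$. The inertia
group acts on $\mf p_E^w / \mf p_E^{w+1}$ through the $w$-th power of a
$k_E^\times$-valued character of order $t$. As there is a nontrivial invariant
character, $t$ divides $w = \psi_{E/F}(r)$. Now take an integer $y > r$ and a character
of $\Gamma$ of depth $y$. The same reasoning applies to its restriction to $\Gamma_E$,
and shows that $t$ divides $\psi_{E/F}(y)$. Since $\Gamma^r \subset \Gamma_E$,
\[
\psi_{E/F}(y) - \psi_{E/F}(r) = t p^c (y - r) .
\]
Therefore $p^c r \in \Z$.
\end{proof}

The next estimate is crude, but it is uniform in the field.

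\begin{lem}\label{lem:crude}
Let $K/F$ be a finite separable extension, let $x \geq 0$ and let $\chi$ be a
$\Gamma_K$-invariant character of $\Gamma_K^{x+}$. Then some character of $\Gamma_K$
agrees with $\chi$ on $\Gamma_K^{2x+}$.
\end{lem}
\begin{proof}
Choose an irreducible representation $\rho$ of $\Gamma_K$ which contains $\chi$. By
Clifford theory $\Gamma_K^{x+}$ acts on it by the scalars $\chi$. Hence
$\rho \otimes \rho^\vee$ has depth at most $x$, and
$\Sw(\rho \otimes \rho^\vee) \leq x (\dim \rho)^2$. Choose a character $\eta$ of
$\Gamma_K$ for which $d(\rho \otimes \eta^{-1})$ is minimal. Theorem \ref{thm:cond}.a
gives $d(\rho \otimes \eta^{-1}) \leq 2x$, so $\eta = \chi$ on $\Gamma_K^{2x+}$.
\end{proof}

\subsection{Characters in a tower of cyclic extensions} \

Fix $x \in \R_{>0}$. Let $F = K_0 \subset K_1 \subset \cdots$ be a tower in which each
$K_{i+1}/K_i$ is cyclic and totally ramified of degree $p$, with break $j_i$. The
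extensions $K_i/F$ need not be Galois. Put
\[
\Gamma_i = \Gamma_{K_i}, \qquad x_0 = x, \qquad x_{i+1} = p x_i - (p-1) j_i .
\]

\begin{defn}\label{def:adapted}
The tower is adapted to $x$ if
\enuma{
\item $j_i \leq x_i$ and $j_i \leq j_{i+1}$ for all $i$, and
\item either all the $j_i$ are equal, or $p$ divides $j_0$.
}
\end{defn}

In this subsection we assume that the tower is adapted to $x$. Consider the affine
functions
\[
L_i(y) = x_i + p^i (y - x) \qquad (y \in \R) .
\]
They satisfy $L_{i+1} = p L_i - (p-1) j_i$, so $L_i(y) - p^i y \in \Z$. From
$j_i \leq x_i$ one sees by induction that $\Gamma^{x+} \subset \Gamma_i$ and that
$L_i = \psi_{K_i/F}$ on $[x,\infty)$. Thus
\begin{equation}\label{eq:numbering}
\Gamma^{y+} = \Gamma_i^{L_i(y)+} \quad (y \geq x), \qquad
\Gamma^{y} = \Gamma_i^{L_i(y)} \quad (y > x) .
\end{equation}
For a character $\nu$ of $\Gamma_l$, let $\delta(\nu) \geq x$ be the depth of its
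restriction to $\Gamma^{x+}$, in the numbering of $F$. If $\delta(\nu) > x$, then
$L_l(\delta(\nu)) = d(\nu)$ is an integer, so $p^l \delta(\nu) \in \Z$. We call the
character $\nu$ of $\Gamma_l$ \emph{new} if $\delta(\nu) > x$ and the denominator of
$\delta(\nu)$ is exactly $p^l$.

\begin{lem}\label{lem:factor}
Every character of $\Gamma_N$ agrees on $\Gamma^{x+}$ with a product
$\prod_{l \in S} \nu_l$, where $S \subset \{0,\ldots,N\}$ and $\nu_l$ is a new
character of $\Gamma_l$.
\end{lem}
\begin{proof}
This is clear for $N = 0$. Let $\eta$ be a character of $\Gamma_N$ with $N > 0$. Among
the characters $\eta \mu^{-1}$ of $\Gamma_N$, where $\mu$ runs through the characters
of $\Gamma_{N-1}$, choose one, say $\nu$, for which $u = \delta(\nu)$ is minimal. By
induction on $N$, applied to $\mu$, it suffices to show that $\nu$ is new or trivial
on $\Gamma^{x+}$.

Otherwise $u > x$ and $p^{N-1} u \in \Z$, so that $L_{N-1}(u)$ and $L_N(u)$ are
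positive integers. By \eqref{eq:numbering} and class field theory, the characters of
$\Gamma_N$ that are trivial on $\Gamma^{u+}$ have exactly $q$ restrictions to
$\Gamma^u$. The same is true for $\Gamma_{N-1}$. Hence $\nu$ agrees on $\Gamma^u$ with
a character of $\Gamma_{N-1}$, contrary to the minimality of $u$.
\end{proof}

The following lemma is a form of the known formula for the depth of the adjoint of a
Carayol representation \cite{BHCar,JaMo}. We include a proof of the version that we
need.

\begin{lem}\label{lem:new}
Let $0 \leq i < l$, let $\nu$ be a new character of $\Gamma_l$ and let $y \geq x$.
Then $\nu|_{\Gamma^{y+}}$ is $\Gamma_i$-invariant if and only if
$\delta(\nu) - j_i / p^l \leq y$.
\end{lem}
\begin{proof}
Write $u = \delta(\nu)$ and $\tau_i = \Ind_{\Gamma_l}^{\Gamma_i} \nu$ for
$0 \leq i \leq l$. The restriction of $\tau_i$ to $\Gamma^{x+}$ is a sum of conjugates
of $\nu|_{\Gamma^{x+}}$. So every irreducible constituent of $\tau_i$ has depth
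$L_i(u)$, a number with denominator $p^{l-i} = \dim \tau_i$. Since Swan conductors are
integers, $\tau_i$ is irreducible, and its Swan conductor is prime to its dimension.

Fix $i < l$ and put $\tau = \tau_{i+1}$, $h = \dim \tau = p^{l-i-1}$ and $j = j_i$.
By Mackey's formula
\[
\tau_i \otimes \tau_i^\vee \cong
\Ind_{\Gamma_{i+1}}^{\Gamma_i} \big( (\tau \otimes \tau^\vee) \oplus V \big), \qquad
V = \bigoplus_{1 \neq g \in \Gamma_i / \Gamma_{i+1}} \tau^g \otimes \tau^\vee .
\]
We take Swan conductors, using \eqref{eq:ind} and Theorem \ref{thm:cond}.b for both
$\tau_i$ and $\tau$:
\[
(ph - 1) \big( \Sw(\tau) + (p-1) j h \big) =
(h-1) \Sw(\tau) + \Sw(V) + (p-1) j p h^2 .
\]
Hence $\Sw(V) = (p-1) h (\Sw(\tau) - j)$. As $\dim V = (p-1) h^2$, this says that
\begin{equation}\label{eq:average}
\frac{\Sw(V)}{\dim V} = L_{i+1}(u) - \frac{j}{h} = L_{i+1} \big( u - j_i / p^l \big) .
\end{equation}
The left hand side is a weighted average of the depths of the irreducible
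constituents of $V$.

Suppose that $\nu' = \nu|_{\Gamma^{y+}}$ is $\Gamma_{i+1}$-invariant. Then
$\Gamma^{y+}$ acts on $\tau^g \otimes \tau^\vee$ by the character $(\nu')^g / \nu'$.
If $\nu'$ is $\Gamma_i$-invariant, these characters are trivial, and all constituents
of $V$ have depth at most $L_{i+1}(y)$. If not, then they are all nontrivial, because
$\Gamma_i / \Gamma_{i+1}$ has prime order. In that case all constituents of $V$ have
depth greater than $L_{i+1}(y)$.

Comparing with \eqref{eq:average}, we find that $\nu|_{\Gamma^{y+}}$ is
$\Gamma_i$-invariant if and only if it is $\Gamma_{i+1}$-invariant and
$u - j_i / p^l \leq y$. It is always $\Gamma_l$-invariant, and $j_i \leq j_{i+1}$, so
the lemma follows by descending induction on $i$.
\end{proof}

Now we show that a product of new characters is invariant only if its factors are.

\begin{prop}\label{prop:nocancel}
Let $S \subset \Z_{\geq 0}$ be finite, and for $l \in S$ let $\nu_l$ be a new character
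of $\Gamma_l$. Let $y \geq x$, and suppose that the restriction of
$\prod_{l \in S} \nu_l$ to $\Gamma^{y+}$ is $\Gamma$-invariant. Then
\[
\delta(\nu_l) \leq y + j_0 / p^l \qquad \text{for all } l \in S \setminus \{0\} .
\]
\end{prop}
\begin{proof}
A character of $\Gamma_0 = \Gamma$ is invariant, so we may assume that $0 \notin S$.
Put $z_l = \delta(\nu_l) - j_0 / p^l$ and suppose that $z_l > y$ for some $l \in S$.
We distinguish the two cases of Definition \ref{def:adapted}.b.

\textbf{Case 1:} all the $j_i$ are equal. \\
Let $l \in S$ be the largest index with $z_l > y$. For $l' > l$ the restriction of
$\nu_{l'}$ to $\Gamma^{y+}$ is $\Gamma$-invariant, by Lemma \ref{lem:new}. For $l' < l$
it is $\Gamma_{l-1}$-invariant, since $\Gamma_{l-1} \subset \Gamma_{l'}$. The product
is invariant, so $\nu_l|_{\Gamma^{y+}}$ is $\Gamma_{l-1}$-invariant too. As
$j_{l-1} = j_0$, Lemma \ref{lem:new} gives $z_l \leq y$, a contradiction.

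\textbf{Case 2:} $p$ divides $j_0$. \\
Then $z_l$ has denominator exactly $p^l$, so the $z_l$ are pairwise distinct. Hence
there is a $y' \geq y$ such that $z_l > y'$ for exactly one $l \in S$. By Lemma
\ref{lem:new}, exactly one of the characters $\nu_l|_{\Gamma^{y'+}}$ fails to be
$\Gamma$-invariant. Then their product is not invariant, again a contradiction.
\end{proof}

\subsection{The depth of an invariant character} \

\begin{thm}\label{thm:char}
Let $x \in \R_{\geq 0}$ and let $\chi$ be a $\Gamma$-invariant character of
$\Gamma^{x+}$, of depth $r > x$. Suppose that $r \notin \Z$. Then the denominator of
$r$ is $p^k$ for some $k \geq 1$, and
\[
r - x \leq p^{-k} \min \{ x, e^* \} .
\]
\end{thm}
\begin{proof}
The restriction of $\chi$ to $\Gamma^r$ is a nontrivial element of $X_r$, so the first
assertion is Lemma \ref{lem:graded}.c.

\textbf{Step 1:} normalization. \\
If $x < e^*$, put $s = 0$. This always applies in characteristic $p$, where we read
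$se$ as $0$. Otherwise let $s$ be the least positive integer with $x - se < e^*$.

Increasing $x$ slightly, and restricting $\chi$, changes neither $r$ nor $s$. The
inequality to be proved is a closed condition on $x$, and the rational numbers of
$p$-adic valuation $-s$ are dense in $\R$. So we may assume that $x$ is a positive
rational number of $p$-adic valuation $-s$.

Replacing $F$ by a tame extension with ramification index $t$ multiplies each of
$x, r, e, e^*$ by $t$. It does not affect $s$, $k$ or the truth of the inequality. So we
may also assume that $p^s x$ is an integer prime to $p$ and, in characteristic zero,
that $F$ contains the $p$-th roots of unity. In that case $p-1$ divides $e$, so that
$e^* \in p\Z$.

\textbf{Step 2:} construction of a tower. \\
Let $K/F$ be a finite extension with uniformizer $\varpi$. We recall two kinds of
cyclic, totally ramified extensions of $K$ of degree $p$ \cite[\S III.2]{FeVo}. If
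$0 < j < e_K^*$ is an integer prime to $p$, a root of $X^p - X = \varpi^{-j}$ generates
one with break $j$. In characteristic zero, $\varpi^{1/p}$ generates one with break
$e_K^*$.

For $i < s$ we take $K_{i+1}/K_i$ of the second kind, so that $j_i = p^i e^*$. Then
\[
x_i = p^i (x - ie) \qquad \text{for } i \leq s .
\]
The minimality of $s$ gives $j_i \leq x_i$ for $i < s$. If $s > 0$, it follows that
$x_s \geq j_{s-1}$. In all cases $x_s$ is a positive integer prime to $p$, and
$x_s < p^s e^* = e_{K_s}^*$. So for every $i \geq s$ we can take $K_{i+1}/K_i$ of the
first kind, with $j_i = x_s$. Then $x_i = x_s$ for all $i \geq s$.

If $s = 0$, all the $j_i$ equal $x$. If $s > 0$, then $j_0 = e^*$ is divisible by $p$.
Thus the tower is adapted to $x$, and $j_0 = \min \{x, e^*\}$.

\textbf{Step 3:} passage to the limit. \\
Let $N \geq s$ be so large that $y = x + x_s / p^N$ is smaller than $r$. By
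\eqref{eq:numbering},
\[
\Gamma^{x+} = \Gamma_N^{x_s+} \quad \text{and} \quad \Gamma^{y+} = \Gamma_N^{2 x_s +} .
\]
Lemma \ref{lem:crude}, for the field $K_N$, provides a character of $\Gamma_N$ which
agrees with $\chi$ on $\Gamma^{y+}$. By Lemma \ref{lem:factor} there are new characters
$\nu_l$ of $\Gamma_l$, for $l$ in a finite set $S$, such that
\[
\chi = \prod\nolimits_{l \in S} \nu_l \quad \text{on } \Gamma^{y+} .
\]
The numbers $\delta(\nu_l)$ have different denominators, so the depth of the product
is the largest of them. As $r > y$, that depth is $r$. Comparing denominators, we see
that $k \in S$ and $\delta(\nu_k) = r$. Now Proposition \ref{prop:nocancel} yields
\[
r \leq y + j_0 / p^k = x + x_s / p^N + p^{-k} \min \{x, e^*\} .
\]
Letting $N$ tend to infinity completes the proof.
\end{proof}

Tate's theorem that $H^2(\Gamma, \C^\times)$ vanishes says that there is no obstruction
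to lifting Galois representations through a central torus. Theorem \ref{thm:char}
bounds the extra ramification that a lift requires.

\begin{cor}\label{cor:lift}
Let $\overline H \to H$ be a surjection of complex linear algebraic groups whose kernel
is a central torus. Let $\phi : \bW_F \to H$ be a smooth homomorphism of depth $x$.
Then every smooth lift of $\phi$ to $\overline H$ has a central twist which lifts
$\phi$ and has depth at most $x + \min \{ x/p, e/(p-1) \}$.
\end{cor}
\begin{proof}
Identify the kernel with a power of $\C^\times$. A lift maps $\Gamma^{x+}$ into it, and
each coordinate $\chi$ of this map is invariant under $\bW_F$, hence under its closure
$\Gamma$. As long as the depth of $\chi$ is an integer greater than $x$, we can lower
it by twisting that coordinate with a character of $\Gamma$
(Lemma \ref{lem:graded}.b). After finitely many steps $\chi$ is trivial or has
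non-integral depth, and Theorem \ref{thm:char} applies.
\end{proof}

\section{Depth for inner forms of $\SL_n(F)$}

\subsection{Minimal lifts of Langlands parameters} \

Let $G = \GL_m(D)$ be an inner form of $\GL_n(F)$, where $D$ is a central division
algebra over $F$. The kernel $G_\der$ of the reduced norm is an inner form of
$\SL_n(F)$, and all inner forms arise in this way. We write $\rec$ for the local
Langlands correspondence of $G$. The depth of a Langlands parameter is that of its
restriction to $\bW_F$.

Call $\opi \in \Irr(G)$ \emph{minimal} if no twist of $\opi$ by a character of
$F^\times$ has smaller depth. Every $\pi \in \Irr(G_\der)$ occurs in the restriction of
a minimal $\opi$. The parameter $\phi$ of $\pi$ is then the composite of
\[
\ophi = \rec(\opi) : \bW_F \times \SL_2(\C) \to \GL_n(\C)
\]
with the projection to $\PGL_n(\C)$. We keep this notation from now on. By
\cite[Theorem 2.9 and Proposition 3.3]{ABPS} and the compatibility of $\rec$ with
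twists,
\begin{equation}\label{eq:ABPS}
d(\phi) \leq d(\ophi) = d(\opi) = d(\pi) \leq d(\ophi \otimes \eta)
\quad \text{for all characters } \eta \text{ of } \bW_F .
\end{equation}
Consequently, if $r = d(\pi) > 0$, then
\begin{equation}\label{eq:scalar}
d(\phi) < d(\pi) \quad \Longleftrightarrow \quad
\ophi(\Gamma^r) \text{ consists of scalars.}
\end{equation}

\begin{lem}\label{lem:dim}
Let $\rho$ be a representation of $\bW_F$ of depth $r > 0$, without nonzero
$\Gamma^r$-fixed vectors. If $r$ has denominator $p^k$, then $p^k$ divides the
dimension of every irreducible constituent of $\rho|_{\bP_F}$.
\end{lem}
\begin{proof}
As $\rho(\bI_F)$ is finite, there is a finite tame extension $T/F$ with
$\rho(\bI_T) = \rho(\bP_F)$. Let $t$ be its ramification index. Any $\bP_F$-stable
subspace $V$ is a representation of $\bI_T$, with Swan conductor $t r \dim V$. This is
an integer, and $p \nmid t$.
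\end{proof}

\subsection{Comparison of the depths} \

\begin{thm}\label{thm:main}
Let $\pi \in \Irr(G_\der)$ have Langlands parameter $\phi$, and suppose that
$d(\pi) \neq d(\phi)$.
\enuma{
\item The denominator of $d(\pi)$ is $p^k$ for some $k \geq 1$.
\item $p^k$ divides the dimension of every irreducible constituent of
$\ophi|_{\bP_F}$. In particular it divides $n$.
\item $0 < d(\pi) - d(\phi) \leq p^{-k} \min \{ d(\phi), e^* \}$.
}
Hence \eqref{eq:uniform} holds for all $\pi \in \Irr(G_\der)$.
\end{thm}
\begin{proof}
Put $x = d(\phi)$ and $r = d(\pi)$. By \eqref{eq:ABPS}, $r = d(\ophi) > x$. The group
$\Gamma^{x+}$ acts in $\ophi$ by scalars, so through a character $\chi$ of depth $r$.
This character is invariant under $\bW_F$, and hence under $\Gamma$.

If $r$ were an integer, Lemma \ref{lem:graded}.b would give a character $\eta$ of
$\Gamma$ such that $\ophi \otimes \eta^{-1}$ is trivial on $\Gamma^r$. That twist would
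have depth less than $r$, contradicting \eqref{eq:ABPS}. So $r \notin \Z$, and Theorem
\ref{thm:char} gives (a) and (c). Part (b) follows from Lemma \ref{lem:dim}.
\end{proof}

By part (b), the depth is preserved as soon as $\ophi|_{\bP_F}$ has one constituent of
dimension one. The essentially tame parameters of \cite[Theorem 3.8]{ABPS} are those
for which all constituents have dimension one.

\subsection{Optimality of the bound} \

Let $r = a/p^k$, where $k \geq 1$ and $a$ is a positive integer prime to $p$. Put
\[
j(r) = \min \Big\{ \frac{p^k r}{p^k + 1}, e^* \Big\}, \qquad x(r) = r - p^{-k} j(r) .
\]
When $d(\pi) = r$, the upper bound in Theorem \ref{thm:main}.c is equivalent to
$d(\phi) \geq x(r)$.

To see that it is attained, we use the following result of Bushnell and Henniart
\cite[Introduction, Theorem 1 and the Corollary to Theorem 2]{BHCar}. Let $E/F$ be a
totally ramified separable extension of degree $p^k$. Then there is an irreducible
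representation $\rho$ of $\bW_F$, of dimension $p^k$ and depth $r$, whose Herbrand
function $\Psi : [0,r] \to [0,r]$ has these two properties:
\begin{itemize}
\item its graph is stable under the reflection $(y,z) \mapsto (r-z, r-y)$;
\item $\Psi(y) = p^{-k} \psi_{E/F}(y)$ whenever $y + p^{-k} \psi_{E/F}(y) \leq r$.
\end{itemize}
By definition $\Psi = \Phi^{-1} \circ \Sigma$, where the decomposition function
$\Sigma$ has derivative $p^{-2k} \dim \End_{\Gamma^y}(\rho)$ at $y$, and the structure
function $\Phi$ of such a $\rho$ has slope $p^{-k}$ on $[0,r]$. So, outside a finite
set,
\begin{equation}\label{eq:Psi}
\Psi'(y) = p^{-k} \dim \End_{\Gamma^y}(\rho) .
\end{equation}

\begin{thm}\label{thm:sharp}
Let $r = a/p^k$ be as above.
\enuma{
\item If $p^k$ divides $n$, every inner form of $\SL_n(F)$ has an irreducible
square-integrable representation $\pi$ with $d(\pi) = r$ and $d(\phi) = x(r)$.
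\item For every $x \in \Q$ with $x(r) \leq x < r$, there exist $n$ and
$\pi \in \Irr(\SL_n(F))$ with $d(\pi) = r$ and $d(\phi) = x$.
}
\end{thm}
\begin{proof}
(a) Write $j = j(r)$. We first choose $E$ such that $\psi_{E/F}(y) = y$ on $[0,j]$. For
this it suffices that $v_E(\alpha'/\alpha - 1) \geq j$ for a uniformizer $\alpha$ of
$E$ and all its $F$-conjugates $\alpha'$. Let $\varpi$ be a uniformizer of $F$. In
characteristic zero take $\alpha^{p^k} = \varpi$. Then $\alpha'/\alpha$ is a $p^k$-th
root of unity, and
\[
v_E(\alpha'/\alpha - 1) \geq \frac{p^k e}{p^{k-1}(p-1)} = e^* \geq j .
\]
In characteristic $p$ take a root $\alpha$ of $X^{p^k} + \varpi^c X + \varpi$. For
$\alpha' \neq \alpha$ we have $(\alpha' - \alpha)^{p^k - 1} = -\varpi^c$, so any large
$c$ will do.

Let $\rho$ be as above, for this $E$. Since $j + p^{-k} j \leq r$, the function $\Psi$
has slope $p^{-k}$ on $[0,j]$. By symmetry it has slope $p^k$ on $[x(r), r]$. From
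\eqref{eq:Psi} we conclude that $\rho(\Gamma^{x(r)+})$ consists of scalars.

Let $\ophi$ be the tensor product of $\rho$ with the irreducible representation of
$\SL_2(\C)$ of dimension $n/p^k$. It is irreducible, so for every inner form $G$ it is
the parameter of an essentially square-integrable $\opi \in \Irr(G)$. Characters of
$\bW_F$ have integral depth and $r \notin \Z$, so no twist of $\ophi$ has depth less
than $r$. Thus $\opi$ is minimal. Any constituent $\pi$ of $\opi|_{G_\der}$ has
$d(\pi) = r$ and $d(\phi) \leq x(r)$, and Theorem \ref{thm:main}.c forces
$d(\phi) = x(r)$.

(b) Every positive rational number is the depth of an irreducible representation of
$\bW_F$ \cite[\S 2.4]{BHram}. Take one of depth $x$, say $\tau$, and put
$\ophi = \rho \otimes (1 \oplus \tau)$. It has depth $r \notin \Z$, so as before it
comes from a minimal representation. A tensor product of two invertible operators is
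scalar exactly when both are. Hence $\ophi$ is scalar on $\Gamma^{x+}$ but not on
$\Gamma^x$, that is, $d(\phi) = x$.
\end{proof}

\begin{ex}
\textup{Let $p$ divide $n$. For $r = 1/p$ we get $x(r) = 1/(p+1)$, so that
$d(\pi) = (1 + 1/p)\, d(\phi)$. For $\SL_2(\Q_2)$ these are the values $1/2$ and $1/3$
of Reeder's example \cite[Example 3.5]{ABPS}, which therefore has the largest possible
ratio among all $F$ and $n$. In characteristic zero, $r = a/p$ with $a \geq (p+1) e^*$
gives $d(\pi) - d(\phi) = e/(p-1)$. So neither constant in \eqref{eq:uniform} or in
Corollary \ref{cor:lift} can be lowered. In characteristic $p$ the difference
$d(\pi) - d(\phi)$ is unbounded.}
\end{ex}

\subsection{A criterion for depth preservation} \

Fix a uniformizer $\varpi$ of $F$, and an additive character of $F$ of level one with
which to define simple characters. Let $\sigma$ be a supercuspidal representation of an
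inner form of a general linear group, of depth $r = a/b > 0$ in lowest terms. It
contains a simple character. The underlying simple stratum is given by an element
$\beta$ such that $F[\beta]$ is a field and $v_F(\beta) = -r$. Let
$f_\sigma \in k_F[X]$ be the minimal polynomial of the residue class of the unit
$\varpi^a \beta^b$. The characteristic polynomial of the stratum is a power of
$f_\sigma$, and $f_\sigma$ depends only on the endo-class of $\sigma$.

The parameter of $\sigma$ is the tensor product of an irreducible representation
$\rho_\sigma$ of $\bW_F$, of depth $r$, and a representation of $\SL_2(\C)$. We need
two known facts.
\begin{itemize}
\item The Jacquet--Langlands correspondence preserves endo-classes \cite{Dot}. Hence
$\sigma$ has the same polynomial as the supercuspidal representation of the split group
with parameter $\rho_\sigma$.
\item Let $\sigma, \sigma'$ be supercuspidal representations of split general linear
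groups, of the same depth $r > 0$. Then
$\Sw(\rho_\sigma \otimes \rho_{\sigma'}^\vee) \leq r \dim \rho_\sigma \dim \rho_{\sigma'}$,
with equality if and only if $f_\sigma \neq f_{\sigma'}$ \cite[\S\S 6.2--6.5]{BHK}.
\end{itemize}
Equality in the second statement means that $\rho_\sigma \otimes \rho_{\sigma'}^\vee$
has no nonzero $\Gamma^r$-fixed vectors. So for supercuspidal representations of depth
$r$ of arbitrary inner forms,
\begin{equation}\label{eq:poly}
f_\sigma = f_{\sigma'} \quad \Longleftrightarrow \quad
\rho_\sigma \text{ and } \rho_{\sigma'} \text{ contain a common character of } \Gamma^r .
\end{equation}

\begin{lem}\label{lem:linear}
Let $r \in \Z[1/p]$ be positive. There is a bijection $c \mapsto \chi_c$ from
$k_F^\times$ to $X_r \setminus \{1\}$ such that, for every supercuspidal $\sigma$ of
depth $r$, the group $\Gamma^r$ acts on $\rho_\sigma$ by $\chi_c$ if and only if
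$f_\sigma = X - c$.
\end{lem}
\begin{proof}
Write $r = a/p^k$ in lowest terms, and lift $c \in k_F^\times$ to a unit $\tilde c$ of
$F$. A root $\beta$ of $X^{p^k} = \tilde c\, \varpi^{-a}$ generates a totally ramified
extension of degree $p^k$, possibly inseparable, and is minimal over $F$. The
construction of \cite{BuKu} attaches to it a supercuspidal representation $\sigma_c$ of
$\GL_{p^k}(F)$, of depth $r$ and with $f_{\sigma_c} = X - c$.

By Lemma \ref{lem:dim}, $\rho_{\sigma_c}$ is irreducible on $\bP_F$. Since
$[\bP_F, \Gamma^r] \subset \Gamma^{r+}$, Schur's lemma shows that $\Gamma^r$ acts on it
by a character $\chi_c \in X_r \setminus \{1\}$. The $q-1$ characters $\chi_c$ are
distinct by \eqref{eq:poly}, so they exhaust $X_r \setminus \{1\}$ by Lemma
\ref{lem:graded}.a. Again by \eqref{eq:poly}, $f_\sigma = X - c$ if and only if
$\rho_\sigma$ contains $\chi_c$. As $\chi_c$ is invariant and $\rho_\sigma$ is
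irreducible, this happens exactly when $\Gamma^r$ acts by $\chi_c$.
\end{proof}

If $d(\pi) = 0$, then $d(\phi) = 0$ by \eqref{eq:ABPS}. The other cases are settled by
the next result.

\begin{thm}\label{thm:crit}
Let $\pi \in \Irr(G_\der)$ have depth $r > 0$ and parameter $\phi$. Let
$\sigma_1 \otimes \cdots \otimes \sigma_t$ be the supercuspidal support of a minimal
$\opi \in \Irr(G)$ containing $\pi$. Then $d(\phi) \neq d(\pi)$ if and only if the
following three conditions hold:
\enuma{
\item $r \in \Z[1/p]$;
\item every $\sigma_i$ has depth $r$;
\item the polynomials $f_{\sigma_1}, \ldots, f_{\sigma_t}$ are equal and of degree one.
}
\end{thm}
\begin{proof}
By the construction of $\rec$, the irreducible constituents of $\ophi|_{\bW_F}$ are the
$\rho_{\sigma_i}$, up to multiplicities and unramified twists. In view of
\eqref{eq:scalar}, $d(\phi) \neq d(\pi)$ if and only if $\Gamma^r$ acts on all the
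$\rho_{\sigma_i}$ by one and the same $\chi \in X_r \setminus \{1\}$.

If it does, then (b) holds, (a) follows from Lemma \ref{lem:graded}.c and (c) from
Lemma \ref{lem:linear}. Conversely, suppose that (a), (b) and (c) hold, with
$f_{\sigma_i} = X - c$. By Lemma \ref{lem:linear}, $\Gamma^r$ acts on every
$\rho_{\sigma_i}$ by $\chi_c$.
\end{proof}

\end{document}
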